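\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\lang}{\mathrm{L}}
\newcommand{\dom}{\trianglelefteq}
\newcommand{\lexeq}{\leq_{\mathrm{lex}}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\newcommand{\trans}[1]{\xrightarrow{#1}}
\newcommand{\score}{\mathrm{score}}

\title{A B\"uchi--Landweber Theorem for\\ Non-deterministic Petri Nets over Infinite Words}
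\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove in {\bf ZFC} that every game on a finite graph whose winning set is accepted by a non-deterministic real-time B\"uchi Petri net is determined, although such a set can be $\mathbf{\Sigma}^1_1$-complete. Either the player in charge of the net still wins when all tokens above some fixed capacity are thrown away, and then she wins with finite memory, or her opponent has an arithmetical winning strategy. Apart from the arithmetical bound, this holds for all finitely branching well-structured B\"uchi automata.

It follows that an $\omega$-language is regular if and only if both it and its complement are accepted by Petri nets. We also obtain the exact complexity of universality, regularity, complementability and Church's synthesis problem for Petri nets: all four are $\Sigma^0_1$-complete, whereas inclusion and equivalence are known to be $\Pi^1_2$-complete. Finally, we show that inclusion and equivalence are decidable for unambiguous Petri nets.
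\end{abstract}

\section{Introduction}

B\"uchi and Landweber solved Church's synthesis problem by proving that a game with a regular winning set is determined, that the winner needs only finite memory, and that the winner can be computed~\cite{BL69}. It is natural to ask what remains of this theorem when the automaton defining the winning set has unbounded storage.

For non-deterministic machines, one counter with a zero test is enough to destroy it. Finkel proved that the determinacy of games defined by real-time $1$-counter B\"uchi automata is equivalent to effective analytic determinacy, so it is not provable in {\bf ZFC}~\cite{Fin13}. He also proved that universality and complementability of these automata are $\Pi^1_2$-complete~\cite{Fin09}.

Petri nets, whose infinite behaviour has been studied since the work of Valk~\cite{Val83}, are counter automata without zero tests. Finkel and Skrzypczak~\cite{FS21} showed that in several respects this restriction changes nothing. Non-deterministic Petri nets have the same Wadge hierarchy as non-deterministic Turing machines, and one counter suffices to accept a $\mathbf{\Sigma}^1_1$-complete set. Their inclusion and equivalence problems are $\Pi^1_2$-complete. The determinacy of their Wadge games is equivalent to effective analytic determinacy. Moreover, B\"ohm, G\"oller, Halfon and Hofman~\cite{BGHH17} proved that universality is undecidable, and it is deduced in~\cite[Section~8.3]{FS21} that regularity and complementability are undecidable too. As far as we know, no upper bound below $\Pi^1_2$ was known for these three problems, and it was not known whether {\bf ZFC} proves the determinacy of Gale--Stewart games defined by Petri nets.

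We show that on these questions Petri nets behave very differently from Turing machines. Given a net $\Aa$ and $N\in\N$, let $\Aa_N$ be the finite B\"uchi automaton which simulates $\Aa$ but throws away every token that would bring a counter above~$N$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $\Aa$ be a non-deterministic B\"uchi Petri net. Consider a game on a finite graph, won by Player~1 when the $\omega$-word produced belongs to $\lang(\Aa)$. Exactly one of the following holds.
\begin{enumerate}
\item For some $N$, Player~1 has a finite-memory strategy which forces the $\omega$-word into the regular set $\lang(\Aa_N)\subseteq\lang(\Aa)$.
\item Player~2 has a winning strategy in the arithmetical class $\Delta^0_3$.
\end{enumerate}
\end{theorem}

Player~1 does not have to produce a run of $\Aa$ while she plays: the accepting run may depend on the whole play. Notice also that the sets $\lang(\Aa_N)$ do not exhaust $\lang(\Aa)$ in general, since their union is Borel. Apart from the bound $\Delta^0_3$, the proof uses only that $\Aa$ is finitely branching and monotone for a well-quasi-order. It therefore applies to other well-structured systems~\cite{ACJT96,FSch01}, such as real-time nets with reset or transfer arcs and real-time lossy channel systems.

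The theorem has the following consequences.
\begin{itemize}
\item Gale--Stewart games defined by Petri nets are determined, provably in {\bf ZFC}.
\item A regular $\omega$-language contained in $\lang(\Aa)$ is contained in some $\lang(\Aa_N)$.
\item If an $\omega$-language and its complement are both accepted by Petri nets, then it is regular.
\item Universality, regularity, complementability and synthesis are recursively enumerable. They are $\Sigma^0_1$-complete, already for one counter.
\end{itemize}
We add a result on the unambiguous nets which are determinised in~\cite[Section~10]{FS21}: for them, inclusion and equivalence are decidable. This extends to infinite words a theorem of Czerwi\'nski and Hofman~\cite{CH25}, and does not depend on Theorem~\ref{thm:main}.

Let us describe the closest earlier work. Finite memory is known to suffice for the protagonist of energy parity games, in any dimension~\cite{CD12,CRR14}. There the counter values are determined by the history of the play, and the winning set is low in the Borel hierarchy. Casares and Ohlmann~\cite{CO23} bound memory by means of monotone well-quasi-ordered graphs, assuming that the graph is universal for the objective. We make no such assumption.

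On \emph{finite} words, complementary coverability languages of Petri nets are regular~\cite{MKRS98}. More generally, disjoint languages of finitely branching well-structured systems are separated by a regular language~\cite{CLM18}. Baumann, Meyer and Zetzsche~\cite{BMZ23} showed that this separation theorem fails on infinite words, already for Petri nets. Our results show that its consequence for complementary languages survives, and that regular separation does hold for the \emph{complements} of Petri net $\omega$-languages. Skrzypczak~\cite{Skr14} proved separation theorems of this kind for $\omega B$- and $\omega S$-regular languages.

Our proof takes from Safraless and bounded synthesis~\cite{KV05,SF07} the idea of bounding the number of visits to accepting states. The new ingredient is to keep one bound for every node of the graph of runs, and to let Player~2 minimise these bounds lexicographically, in the style of a finite-injury argument.

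Section~\ref{sec:basic} contains the definitions. Theorem~\ref{thm:main} is proved in Section~\ref{sec:games}. We apply it to complementation in Section~\ref{sec:compl} and to decision problems in Section~\ref{sec:decision}. Section~\ref{sec:unamb} deals with unambiguous nets, and Section~\ref{sec:concl} lists open questions.

\section{Basic notions}\label{sec:basic}

Alphabets are finite. The complement of $L\subseteq\Sigma^\omega$ is denoted $L^-$. An $\omega$-language is \emph{regular} if a finite B\"uchi automaton accepts it. Regular $\omega$-languages are effectively closed under Boolean operations and projection, and each non-empty one contains an ultimately periodic word~\cite{PP04}. Vectors are compared coordinate-wise, and $\min(c,N)$ is also taken coordinate-wise.

\subsection{Blind counter automata}

\begin{definition}
A \emph{$k$-blind counter B\"uchi automaton} is a tuple $\Aa=\langle K,\Sigma,\Delta,q_0,F\rangle$, where $K$ is a finite set of states, $q_0\in K$, $F\subseteq K$, and $\Delta\subseteq K\times\Sigma\times K\times\{-1,0,1\}^k$. Each transition $(q,a,q',\delta)\in\Delta$ has a \emph{guard}, which is an upward closed set $G\subseteq\{0,1\}^k$ such that $g+\delta\geq 0$ for all $g\in G$. The transition is \emph{enabled} in a configuration $(q,c)\in K\times\N^k$ if $\min(c,1)\in G$. It then reads $a$ and leads to $(q',c+\delta)$. The set $\lang(\Aa)$ consists of the $\omega$-words which have a run from $(q_0,0)$ visiting $F$ infinitely often.
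\end{definition}

This is the model of~\cite{FS21}, in a slightly different notation. As there, we use \emph{Petri net} as a synonym, and all automata are real-time: every transition reads one letter.

The \emph{truncation} $\Aa_N$ is the finite B\"uchi automaton with states $K\times\{0,\ldots,N\}^k$ in which an enabled transition leads from $(q,c)$ to $(q',\min(c+\delta,N))$. Its initial state is $(q_0,0)$, and $(q,c)$ is accepting if $q\in F$.

\subsection{Well-structured automata}

A quasi-order is a \emph{well-quasi-order} (wqo) if every infinite sequence has an infinite non-decreasing subsequence. We use three standard facts~\cite{Hig52}. A finite product of wqos is a wqo. A wqo has no infinite strictly decreasing chain of downward closed subsets. The finite subsets of a wqo form a wqo under \emph{domination}, where $P\dom P'$ means that every element of $P$ is below some element of $P'$.

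\begin{definition}
A \emph{well-structured B\"uchi automaton} $\Ss$ over $\Sigma$ consists of a countable wqo $(S,\preceq)$ of states, an initial state $s_0$, an upward closed set $F\subseteq S$ of accepting states, and relations $\trans{a}$ on $S$, for $a\in\Sigma$, such that:
\begin{enumerate}
\item every state has finitely many successors;
\item if $s\trans{a}s'$ and $s\preceq u$, then $u\trans{a}u'$ for some $u'\succeq s'$.
\end{enumerate}
The $\omega$-language $\lang(\Ss)$ is defined by the B\"uchi condition.
\end{definition}

With each such automaton we fix finite sets $X_0\subseteq X_1\subseteq\cdots$ with union $S$ and with $s_0\in X_0$. The \emph{approximation} $\Ss_N$ is the finite B\"uchi automaton with states $X_N$, initial state $s_0$ and accepting states $F\cap X_N$. It has an $a$-transition from $s$ to $s'$ whenever $s\trans{a}u$ for some $u\succeq s'$. The next two properties follow from the definitions.
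\begin{itemize}
\item[(A1)] A transition of $\Ss$ between two states of $X_N$ is a transition of $\Ss_N$.
\item[(A2)] If $s\preceq u$ are in $X_N$, then every $a$-successor of $s$ in $\Ss_N$ is an $a$-successor of $u$ in $\Ss_N$.
\end{itemize}
By monotonicity, every run of $\Ss_N$ lies pointwise below a run of $\Ss$ on the same word. Hence
\[\lang(\Ss_N)\subseteq\lang(\Ss_{N+1})\subseteq\lang(\Ss).\]

The configurations of a Petri net $\Aa$ form a well-structured B\"uchi automaton $\Ss$, where $(q,c)\preceq(q',c')$ if $q=q'$ and $c\leq c'$. In this case we take $X_N=K\times\{0,\ldots,N\}^k$. Then $\lang(\Ss_N)=\lang(\Aa_N)$, because every run of $\Aa_N$ is a run of $\Ss_N$, and every run of $\Ss_N$ lies pointwise below a run of $\Aa_N$.

\subsection{Games}

An \emph{arena} $\Gg$ consists of a finite set of vertices $V=V_1\sqcup V_2$, an initial vertex $v_0$, and a set of edges $E\subseteq V\times\Sigma\times V$, with at least one edge leaving each vertex. At a vertex of $V_i$, Player~$i$ chooses the next edge. A finite path from $v_0$ is a \emph{history}, and an infinite one is a \emph{play}. For $L\subseteq\Sigma^\omega$, Player~1 wins a play of the game $\Gg(L)$ if its label belongs to $L$. Otherwise Player~2 wins it.

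A \emph{strategy} of Player~$i$ from a vertex $v$ maps each finite path from $v$ which ends in $V_i$ to an edge extending it. Unless stated otherwise, $v=v_0$. A strategy has \emph{finite memory} if it is computed by a finite automaton with output which reads the path. A player \emph{wins the game} if he or she has a strategy such that all consistent plays are won by that player.

The Gale--Stewart game, where the players write letters in turn, is played on an arena with two vertices. In the \emph{free arena} there is one vertex, which belongs to Player~2 and has a loop for every letter. There Player~1 wins if and only if $L=\Sigma^\omega$.

\begin{theorem}[B\"uchi and Landweber~\cite{BL69}]\label{thm:BL}
If $L$ is regular, then one of the players has a finite-memory winning strategy in $\Gg(L)$. The winner and such a strategy can be computed.
\end{theorem}

\section{Determinacy of Petri net games}\label{sec:games}

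Theorem~\ref{thm:main} will follow from the next result.

\begin{theorem}\label{thm:compact}
Let $\Ss$ be a well-structured B\"uchi automaton and let $\Gg$ be an arena. If Player~2 wins $\Gg(\lang(\Ss_N))$ for every $N$, then he wins $\Gg(\lang(\Ss))$.
\end{theorem}

We fix $\Ss$ and $\Gg$ satisfying the hypothesis. The winning strategy will be a limit of strategies defined from the automata $\Ss_N$. These strategies must be chosen with care, for two reasons. First, a limit of rejected words may be accepted: consider the words $a^Nb^\omega$ and the condition ``infinitely many $a$''. Secondly, $\Ss$ may accept words which no $\Ss_N$ accepts: consider $aba^2b^2a^3b^3\cdots$ and a counter which goes up on $a$ and down on $b$.

\subsection{Profiles and bounds}

The \emph{score} of a finite run $r_0r_1\cdots r_n$, of $\Ss$ or of $\Ss_N$, is the number of indices $1\leq i\leq n$ with $r_i\in F$. Scores add up when runs are concatenated.

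A \emph{profile} is a finite set $P\subseteq S\times\N$. A pair $(s,j)\in P$ stands for a run which has reached the state $s$ with score $j$. Profiles are compared by domination $\dom$ with respect to the product order on $S\times\N$, so they form a wqo. We put $P+1=\{(s,j+1)\mid (s,j)\in P\}$.

\begin{definition}
Let $v\in V$ and let $P_1,\ldots,P_\ell$ be profiles whose states lie in $X_N$. A strategy $\tau$ of Player~2 from $v$ \emph{ensures} $(b_1,\ldots,b_\ell)\in\N^\ell$ if
\[j+\score(\rho)\leq b_i\]
for every $i\leq\ell$, every $(s,j)\in P_i$, and every run $\rho$ of $\Ss_N$ from $s$ on the label of a finite path consistent with $\tau$. The empty path is allowed. We denote by $B_N(v;P_1,\ldots,P_\ell)$ the set of tuples ensured by some strategy.
\end{definition}

\begin{lemma}\label{lem:bounded}
The set $B_N(v;P)$ is non-empty if and only if Player~2 can force, from $v$, an $\omega$-word which $\Ss_N$ accepts from no state occurring in $P$.
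\end{lemma}

\begin{proof}
The prefixes of an accepting run have unbounded scores, which gives one direction. For the other, Theorem~\ref{thm:BL} provides a strategy $\tau$ with $M$ memory states, for some $M$, which forces such an $\omega$-word. Consider a run of $\Ss_N$ from a state of $P$ along a path consistent with $\tau$. If its score exceeds $|V|\cdot M\cdot|X_N|$, then two positions have the same vertex, the same memory state and the same accepting state. Repeating the part between them forever gives an infinite path consistent with $\tau$ whose label is accepted. This is impossible, so the scores are bounded.
\end{proof}

\begin{lemma}\label{lem:mono}
Assume that all the profiles below have their states in $X_N$.
\begin{enumerate}
\item If $P_i\dom P_i'$ for all $i\leq\ell$, then $B_N(v;P_1',\ldots,P_\ell')\subseteq B_N(v;P_1,\ldots,P_\ell)$.
\item If $P_\ell\neq\emptyset$ and $(b_1,\ldots,b_\ell)\in B_N(v;P_1,\ldots,P_{\ell-1},P_\ell+1)$, then $b_\ell\geq1$ and\\ $(b_1,\ldots,b_{\ell-1},b_\ell-1)\in B_N(v;P_1,\ldots,P_\ell)$.
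\end{enumerate}
\end{lemma}

\begin{proof}
For $(s,j)\in P_i$ choose $(s',j')\in P_i'$ with $s\preceq s'$ and $j\leq j'$. By (A2), a run of $\Ss_N$ from $s$ remains a run, with the same score, when its first state is replaced by $s'$. This proves the first item. In the second, the empty path gives $b_\ell\geq1$, and the rest follows from the definition.
\end{proof}

\subsection{The strategy of Player 2}

Let $h$ be a history with label $a_1\cdots a_n$ and last vertex $v(h)$. A \emph{node} of $h$ is a pair $(t,s)$ such that $0\leq t\leq n$ and $\Ss$ has a run from $s_0$ to $s$ on $a_1\cdots a_t$. Since $\Ss$ is finitely branching, the number $m(h)$ of nodes is finite. We list the nodes by increasing $t$, breaking ties by a fixed enumeration of $S$. Thus the first node is $(0,s_0)$, and a node keeps its index when the history is extended.

If $(t,s)$ is the $i$-th node, we define the profile
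\[P_i(h)=\{(s',j)\mid \Ss\text{ has a run of score $j$ from $s$ to $s'$ on $a_{t+1}\cdots a_n$}\}.\]
Notice that the profiles describe the past using $\Ss$, while the bounds describe the future using $\Ss_N$.

Call $N$ \emph{suitable} for $h$ if $X_N$ contains the states of all nodes of $h$ and $B_N(v(h);P_1(h))\neq\emptyset$. In that case, for $1\leq\ell\leq m(h)$, we write
\[B_N^\ell(h)=B_N\big(v(h);P_1(h),\ldots,P_\ell(h)\big).\]

\begin{lemma}\label{lem:prefix}
If $N$ is suitable for $h$, then every set $B_N^\ell(h)$ is non-empty. Its lexicographically least element, denoted $\beta_N^\ell(h)$, consists of the first $\ell$ entries of $\beta_N^{m(h)}(h)$.
\end{lemma}

\begin{proof}
A run from the $i$-th node can be prefixed by a run from $s_0$ to that node. Hence $P_i(h)\dom P_1(h)$ for all $i$. By Lemma~\ref{lem:mono}(1), if $(b_1,\ldots,b_\ell)\in B_N^\ell(h)$, then $(b_1,\ldots,b_\ell,b_1,\ldots,b_1)\in B_N^{m(h)}(h)$. Conversely, the first $\ell$ entries of an element of $B_N^{m(h)}(h)$ form an element of $B_N^\ell(h)$. So $B_N^\ell(h)$ is exactly the projection of $B_N^{m(h)}(h)$ to the first $\ell$ coordinates. Both claims follow, since $B_N^1(h)\neq\emptyset$.
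\end{proof}

Fix a linear order on the edges. For every $N$ we define a strategy $\sigma_N$ of Player~2. Let $h$ end in $V_2$. If $N$ is suitable for $h$, then $\sigma_N(h)$ is the least edge which is the first move of some strategy from $v(h)$ ensuring $\beta_N^{m(h)}(h)$. Otherwise $\sigma_N(h)$ is the least edge leaving $v(h)$.

We now take an accumulation point $\sigma$ of these strategies. Enumerate the histories which end in $V_2$ as $g_0,g_1,\ldots$ and define $\sigma(g_i)$, by induction on $i$, as the least edge for which the set
\[H_i=\{N\mid \sigma_N(g_j)=\sigma(g_j)\text{ for all }j\leq i\}\]
is infinite. We are going to prove that $\sigma$ is winning in $\Gg(\lang(\Ss))$.

The sets $H_i$ are infinite and decreasing, so some non-principal ultrafilter $\Uu$ on $\N$ contains all of them. We say that a property holds \emph{for almost all $N$} if it holds on a set in $\Uu$. In particular, for each history $h$ ending in $V_2$, we have $\sigma_N(h)=\sigma(h)$ for almost all $N$.

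In the next two lemmas we fix a play consistent with $\sigma$, and $h_n$ is its prefix of length $n$.

\begin{lemma}\label{lem:decrease}
For every $n$, almost all $N$ are suitable for $h_n$. Moreover, if $\ell\leq m(h_n)$, then $\beta_N^\ell(h_{n+1})\lexeq\beta_N^\ell(h_n)$ for almost all $N$.
\end{lemma}

\begin{proof}
We have $P_1(h_0)=\{(s_0,0)\}$. By Lemma~\ref{lem:bounded} and the hypothesis of Theorem~\ref{thm:compact}, every $N$ is suitable for $h_0$.

Assume that almost all $N$ are suitable for $h_n$. Let $h_{n+1}=h_ne$, where the edge $e$ has label $a$, and let $m=m(h_n)$. Almost all $N$ have the following three properties: $N$ is suitable for $h_n$; the set $X_N$ contains the states of all nodes of $h_{n+1}$; and $\sigma_N(h_n)=e$ if $v(h_n)\in V_2$. Fix such an $N$.

Whoever owns $v(h_n)$, there is a strategy $\tau$ which ensures $\beta_N^m(h_n)$ and with which $e$ is consistent. Define a strategy $\tau'$ from $v(h_{n+1})$ by $\tau'(g)=\tau(eg)$. For $i\leq m$, each element of $P_i(h_{n+1})$ arises from some $(s,j)\in P_i(h_n)$ by taking a transition $s\trans{a}s'$ and adding its score to $j$. By (A1) this is a transition of $\Ss_N$. Prefixing it to the runs from $s'$, we see that $\tau'$ ensures the same bounds for the new profiles. Thus
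\[\beta_N^m(h_n)\in B_N\big(v(h_{n+1});P_1(h_{n+1}),\ldots,P_m(h_{n+1})\big).\]
Hence $N$ is suitable for $h_{n+1}$. By Lemma~\ref{lem:prefix} we also get $\beta_N^\ell(h_n)\in B_N^\ell(h_{n+1})$, which gives the inequality.
\end{proof}

The order ``smaller for almost all $N$'' is not well founded, so Lemma~\ref{lem:decrease} alone does not imply that the bounds stabilise. This is where the wqo is used for the first time.

\begin{lemma}\label{lem:stable}
Let $\ell$ be the index of a node of some $h_n$. There is $n_\ell$ such that, for all $n,n'\geq n_\ell$, we have $\beta_N^\ell(h_n)=\beta_N^\ell(h_{n'})$ for almost all $N$.
\end{lemma}

\begin{proof}
Consider only those $n$ with $m(h_n)\geq\ell$. Call $n$ a \emph{drop} if $\beta_N^\ell(h_{n+1})\lex\beta_N^\ell(h_n)$ for almost all $N$. If $n$ is not a drop, then the two tuples are equal for almost all $N$, by Lemma~\ref{lem:decrease} and because $\Uu$ is an ultrafilter. So it suffices to show that there are finitely many drops.

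Suppose that there are infinitely many. As $V$ is finite and profiles form a wqo, there are drops $n<n'$ with $v(h_n)=v(h_{n'})$ and $P_i(h_n)\dom P_i(h_{n'})$ for all $i\leq\ell$. For almost all $N$,
\[\beta_N^\ell(h_{n'})\lexeq\beta_N^\ell(h_{n+1})\lex\beta_N^\ell(h_n).\]
But $\beta_N^\ell(h_{n'})\in B_N^\ell(h_n)$ by Lemma~\ref{lem:mono}(1). This contradicts the minimality of $\beta_N^\ell(h_n)$.
\end{proof}

\subsection{Profiles along an accepted word}

The next lemma shows that an accepting run, however it depends on the future, leaves a trace in finitely many profiles. It involves neither $\sigma$ nor the automata $\Ss_N$.

\begin{lemma}\label{lem:progress}
Let $h_0,h_1,\ldots$ be the prefixes of a play whose label belongs to $\lang(\Ss)$. There is an index $\ell$ with the following property. For arbitrarily large $n$ there is $n'>n$ such that $v(h_n)=v(h_{n'})$, the profile $P_\ell(h_n)$ is non-empty, and
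\begin{equation}\label{eq:progress}
P_i(h_n)\dom P_i(h_{n'})\ \text{ for all }i<\ell,\qquad P_\ell(h_n)+1\dom P_\ell(h_{n'}).
\end{equation}
\end{lemma}

\begin{proof}
Let $r_0r_1r_2\cdots$ be an accepting run, and write $P_i(n)$ for $P_i(h_n)$. Each pair $(t,r_t)$ is a node; let $i(t)$ be its index. In particular there are infinitely many nodes, so each $P_i(n)$ is defined for all large $n$. For $t\leq t'\leq n$, concatenation of runs gives
\begin{equation}\label{eq:concat}
(s,j)\in P_{i(t')}(n)\ \Longrightarrow\ \big(s,\ j+\score(r_t\cdots r_{t'})\big)\in P_{i(t)}(n).
\end{equation}

Choose infinite sets $\N\supseteq Z_0\supseteq Z_1\supseteq\cdots$ such that $v(h_n)$ is constant on $Z_0$ and, for each $i\geq1$, the map $n\mapsto P_i(n)$ is defined and non-decreasing on $Z_i$. By diagonalisation, choose an infinite $Z\subseteq Z_0$ such that $Z\setminus Z_i$ is finite for every $i$. Put
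\[D_t=\{s\in S\mid \text{for all large $n\in Z$, $s$ is below a state occurring in }P_{i(t)}(n)\}.\]
These sets are downward closed, and $D_0\supseteq D_1\supseteq\cdots$ by~\eqref{eq:concat}. Hence there is $t_0$ such that $D_t=D_{t_0}$ for all $t\geq t_0$. We set $\ell=i(t_0)$.

Let $n\in Z$ be so large that all elements of $Z$ from $n$ on belong to $Z_\ell$. The profile $P_\ell(n)$ is non-empty because $r_n$ occurs in it. Since $P_\ell$ is non-decreasing on $Z_\ell$, all states occurring in $P_\ell(n)$ belong to $D_{t_0}$.

The run is accepting, so we can choose $t\geq t_0$ such that $\score(r_{t_0}\cdots r_t)>j$ for every $(s,j)\in P_\ell(n)$. The finitely many states of $P_\ell(n)$ belong to $D_{t_0}=D_t$. Thus there is $n'\in Z$, with $n'>\max(n,t)$, such that each of them is below a state occurring in $P_{i(t)}(n')$. By~\eqref{eq:concat} and the choice of $t$, we obtain $P_\ell(n)+1\dom P_\ell(n')$. The other requirements hold because $n,n'\in Z_\ell$.
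\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:compact}]
Suppose that a play consistent with $\sigma$ has its label in $\lang(\Ss)$. Take $\ell$ from Lemma~\ref{lem:progress}, then $n_\ell$ from Lemma~\ref{lem:stable}, and then $n'>n\geq n_\ell$ as in Lemma~\ref{lem:progress}. There is $N$, suitable for both $h_n$ and $h_{n'}$, such that
\[\beta_N^\ell(h_n)=\beta_N^\ell(h_{n'})=(b_1,\ldots,b_\ell).\]
This tuple lies in $B_N^\ell(h_{n'})$. By~\eqref{eq:progress} and Lemma~\ref{lem:mono}(1), it also lies in
\[B_N\big(v(h_n);P_1(h_n),\ldots,P_{\ell-1}(h_n),P_\ell(h_n)+1\big).\]
Now Lemma~\ref{lem:mono}(2) gives $(b_1,\ldots,b_{\ell-1},b_\ell-1)\in B_N^\ell(h_n)$, contradicting the minimality of $\beta_N^\ell(h_n)$. So $\sigma$ is winning.
\end{proof}

\begin{corollary}\label{cor:det}
For every well-structured B\"uchi automaton $\Ss$ and every arena $\Gg$, the game $\Gg(\lang(\Ss))$ is determined. Player~1 wins it if and only if she wins $\Gg(\lang(\Ss_N))$ for some $N$, and then she has a finite-memory winning strategy.
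\end{corollary}

\begin{proof}
If Player~1 wins some $\Gg(\lang(\Ss_N))$, then she does so with finite memory by Theorem~\ref{thm:BL}, and the same strategy wins $\Gg(\lang(\Ss))$. Otherwise Player~2 wins all these games, by the same theorem, and Theorem~\ref{thm:compact} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:det}, it remains to check that the strategy $\sigma$ is $\Delta^0_3$ when $\Ss$ comes from a Petri net, with a computable enumeration of its configurations.

The profiles of a history are computable. Suitability is decidable by Lemma~\ref{lem:bounded} and Theorem~\ref{thm:BL}. Ensuring a given tuple $(b_1,\ldots,b_\ell)$ is a regular objective: a finite automaton can store, for each $i$, the subset of $X_N\times\{0,\ldots,b_i\}$ reached so far. So we can decide whether the tuple belongs to $B_N^\ell(h)$, and with which first moves it can be ensured. By Lemma~\ref{lem:prefix}, the entries of $\beta_N^{m(h)}(h)$ can be found one after another by a terminating search. Hence $(N,h)\mapsto\sigma_N(h)$ is computable.

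To compute $\sigma$ we only need to know whether certain recursive sets are infinite. These are $\Pi^0_2$ questions, so $\sigma$ is $\Delta^0_3$.
\end{proof}

In particular, a Gale--Stewart game is determined whenever the winning set of one of the players is accepted by a Petri net. This is compatible with the result of~\cite[Section~7]{FS21} on Wadge games, whose winning condition also involves the complements of the two $\omega$-languages.

\section{Complementation and regularity}\label{sec:compl}

On the free arena, Corollary~\ref{cor:det} becomes a statement about coverings.

\begin{theorem}\label{thm:cover}
Let $\Ss^1,\ldots,\Ss^r$ be well-structured B\"uchi automata and let $R$ be a regular $\omega$-language. If $R\subseteq\lang(\Ss^1)\cup\cdots\cup\lang(\Ss^r)$, then $R\subseteq\lang(\Ss^1_N)\cup\cdots\cup\lang(\Ss^r_N)$ for some $N$.
\end{theorem}

\begin{proof}
Let $\Ss^0$ be a finite B\"uchi automaton for $R^-$. We order it by equality and take it as its own approximation. Let $\Ss$ be the disjoint union of $\Ss^0,\ldots,\Ss^r$, with a new initial state. This state is comparable only to itself and has the outgoing transitions of all the old initial states. Let $X_N$ consist of the new state and the states of all the $\Ss^i_N$.

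Then $\lang(\Ss)=\Sigma^\omega$ and $\lang(\Ss_N)=R^-\cup\lang(\Ss^1_N)\cup\cdots\cup\lang(\Ss^r_N)$. By Corollary~\ref{cor:det} for the free arena, $\lang(\Ss_N)=\Sigma^\omega$ for some $N$.
\end{proof}

\begin{theorem}\label{thm:regular}
For a well-structured B\"uchi automaton $\Ss$, the following are equivalent:
\begin{enumerate}
\item $\lang(\Ss)=\lang(\Ss_N)$ for some $N$;
\item $\lang(\Ss)$ is regular;
\item $\lang(\Ss)^-$ is accepted by a Petri net;
\item $\lang(\Ss)^-$ is accepted by a well-structured B\"uchi automaton.
\end{enumerate}
In particular, an $\omega$-language is regular if and only if both it and its complement are accepted by Petri nets.
\end{theorem}

\begin{proof}
Each item clearly implies the next one. Assume that $\lang(\Ss')=\lang(\Ss)^-$. By Theorem~\ref{thm:cover} there is $N$ with $\lang(\Ss_N)\cup\lang(\Ss'_N)=\Sigma^\omega$. Since $\lang(\Ss'_N)$ is disjoint from $\lang(\Ss)$, we get $\lang(\Ss)\subseteq\lang(\Ss_N)$.
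\end{proof}

For comparison, the $\omega$-languages accepted together with their complements by B\"uchi Turing machines are the $\Delta^1_1$-sets, which reach every recursive Borel rank. We also obtain a separation and a uniformisation property.

\begin{corollary}
Let $L$ and $L'$ be accepted by well-structured B\"uchi automata.
\begin{enumerate}
\item If $L^-$ and $L'^-$ are disjoint, then they are separated by a regular $\omega$-language.
\item If $L\subseteq(\Sigma\times\Gamma)^\omega$ projects onto $\Sigma^\omega$, then $L$ contains a regular $\omega$-language which is the graph of a total function $\Sigma^\omega\to\Gamma^\omega$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $L=\lang(\Ss)$ and $L'=\lang(\Ss')$. In the first case $\lang(\Ss_N)\cup\lang(\Ss'_N)=\Sigma^\omega$ for some $N$. Then $\lang(\Ss_N)$ contains $L'^-$ and is disjoint from $L^-$.

In the second case, erase the $\Gamma$-components of the labels of $\Ss$. This operation commutes with taking approximations. By Theorem~\ref{thm:cover}, some $\lang(\Ss_N)$ projects onto $\Sigma^\omega$. It remains to recall that every regular relation contains the graph of a function with the same domain, this graph being again regular~\cite{Sie75}.
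\end{proof}

\begin{remark}\label{rem:silent}
Finite branching cannot be dropped from Theorems~\ref{thm:compact} and~\ref{thm:cover}. A net with $\epsilon$-transitions can silently load any number into a counter, then decrement it on each $a$, and finally read $b^\omega$. It accepts the regular set $a^*b^\omega$, but no truncation accepts all of this set.
\end{remark}

\section{Exact complexity of universality, regularity and synthesis}\label{sec:decision}

\begin{theorem}\label{thm:re}
The following problems about a given Petri net $\Aa$ are $\Sigma^0_1$-complete. They remain so for $1$-blind counter automata.
\begin{enumerate}
\item Is $\lang(\Aa)=\Sigma^\omega$?
\item Does $\lang(\Aa)$ contain a given regular $\omega$-language?
\item Does Player~1 win $\Gg(\lang(\Aa))$, for a given arena $\Gg$?
\item Is $\lang(\Aa)$ regular?
\item Is $\lang(\Aa)^-$ accepted by a Petri net?
\end{enumerate}
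\end{theorem}

The new part is the upper bound. Undecidability is due to~\cite{BGHH17} for universality and to~\cite{FS21} for the last two problems. To obtain many-one hardness for all five at once, we give a direct reduction. It uses Mayr's budget construction for lossy counter machines~\cite{May03}, in the same spirit as~\cite{BGHH17}.

\begin{proposition}\label{pro:hard}
From a deterministic Minsky machine $M$ one can construct a $1$-blind counter B\"uchi automaton which accepts all ultimately periodic words, and which is universal if and only if $M$ halts when started with empty counters.
\end{proposition}

\begin{proof}
By adding a step counter, we may assume that the counters of $M$ are unbounded if $M$ does not halt.

\emph{A lossy program.} Consider programs with instructions $e=(p,Z,\delta,p')$, where $p,p'$ are states, $Z$ is a set of counters, and $\delta$ is a vector over $\{-1,0,1\}$. A step using $e$ leads from $(p,c)$ to $(p',c')$ if $c$ vanishes on $Z$ and $0\leq c'\leq c+\delta$. It is \emph{exact} if $c'=c+\delta$. The \emph{size} of a configuration is the sum of its counters.

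Our program has the counters of $M$ and a reserve counter $z$. It starts in the initial state of $M$ with all counters empty. It simulates $M$, taking each new token from $z$ and returning each removed token to $z$. In any state of $M$, if $z=0$, it may instead add one token to $z$ and enter a special state. There it moves tokens one at a time from the counters of $M$ to $z$. When those counters are empty, it restarts $M$. Only the step entering the special state can increase the size.

If $M$ does not halt, then every exact simulation eventually empties the reserve, so configurations of every size are reachable.

If $M$ halts, let $B$ bound the sum of its counters during its computation. We claim that the size never exceeds $B+1$. Argue by induction, and consider a step entering the special state. If all steps since the last start of $M$ were exact, then the size before this step is at most $B$, because $z=0$. Otherwise a token has been lost since a moment when the size was at most $B+1$, so the size is again at most $B$. This proves the claim.

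\emph{Encoding.} Let the program have $d$ counters. Encode $c\in\N^d$ by the word $[c]=x_1^{c(1)}\cdots x_d^{c(d)}$. A \emph{block} is a word
\[a^nb^m\,[c_r]\,e_r\,[c_{r-1}]\cdots e_1\,[c_0]\,\#\]
such that $e_1\cdots e_r$ is a path of instructions from the initial state, $c_0=0$, and each $c_{i-1}$ passes the zero tests of $e_i$. Blocks form a regular language. A block is \emph{correct} if $n\leq m\leq|[c_r]|$ and $c_i\leq c_{i-1}+\delta_i$ for all $i$, where $\delta_i$ is the update of $e_i$. A correct block thus spells a computation backwards, and $n$ is at most the size of its last configuration.

\emph{The automaton.} It chooses non-deterministically one of three behaviours.
\begin{itemize}
\item[(i)] It checks that the input is not an infinite sequence of blocks. This is a regular condition.
\item[(ii)] It guesses a block and one inequality which fails in it. Each failure has the form $y\geq y'+\eta$ with $\eta\in\{0,1,2\}$, where the number $y$ is written before the number $y'$. The automaton increments its counter $y$ times, decrements it $y'+\eta$ times, and then accepts.
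\item[(iii)] It increments its counter on every letter of a guessed prefix ending with $\#$. From then on it stays in an accepting state, decrements on each $a$, increments on each $b$, and ignores the other letters.
\end{itemize}
Behaviours (i) and (ii) together accept exactly the $\omega$-words which are not sequences of correct blocks. On a sequence of correct blocks with bounded exponents $n$, behaviour (iii) succeeds after a long enough prefix, since $n\leq m$ in each block. Hence all ultimately periodic words are accepted, and all $\omega$-words are accepted if $M$ halts.

If $M$ does not halt, there is a sequence of correct blocks in which the $i$-th block has $n=m=i$. In the second phase of (iii), the counter has the same value at the beginning of every block, so the run eventually blocks. This $\omega$-word is rejected.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:re}]
By Corollary~\ref{cor:det} and Theorem~\ref{thm:cover}, each of the first three properties holds for $\Aa$ if and only if it holds for some $\Aa_N$. For a given $N$ this is decidable. By Theorem~\ref{thm:regular}, each of the last two holds if and only if $\lang(\Aa)\cap\lang(\Aa_N)^-=\emptyset$ for some $N$. For a given $N$ this is an instance of the emptiness problem for B\"uchi Petri nets, which is decidable~\cite{VJ85,Hab97}. So all five problems are in $\Sigma^0_1$.

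For hardness, take the automaton of Proposition~\ref{pro:hard}, the regular $\omega$-language $\Sigma^\omega$ and the free arena. If $M$ halts, all five answers are positive. Otherwise the complement is non-empty and has no ultimately periodic word, so it is not regular. Then all five answers are negative, the last one by Theorem~\ref{thm:regular}.
\end{proof}

\begin{remark}
Proposition~\ref{pro:hard} shows two limits of Theorem~\ref{thm:main}. The number $N$ has no computable bound, and Player~2 may need infinite memory, even on the free arena. On the other hand, Theorem~\ref{thm:main} shows that every non-universal Petri net rejects some $\Delta^0_3$ word.
\end{remark}

\section{Inclusion and equivalence for unambiguous Petri nets}\label{sec:unamb}

Following~\cite{FS21}, a net is \emph{$p$-unambiguous} if every $\omega$-word has at most $p$ accepting runs.

\begin{theorem}\label{thm:unamb}
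Given Petri nets $\Aa$ and $\Bb$, where $\Bb$ is $p$-unambiguous for some $p$, it is decidable whether $\lang(\Aa)\subseteq\lang(\Bb)$. In particular, universality and equivalence are decidable for unambiguous Petri nets.
\end{theorem}

As in the finite-word proof of~\cite{CH25}, we first make the bound on ambiguity visible in a finite automaton, and then reduce to reachability.

A configuration is \emph{live} if some $\omega$-word is accepted from it. A finite run is live if its last configuration is. We use two known facts.
\begin{itemize}
\item The live configurations of a net form an upward closed set whose minimal elements are computable (\cite{VJ85}; see also the optimal clubs of~\cite[Section~10]{FS21}).
\item Reachability in Petri nets is decidable~\cite{May84}. This includes targets in which each counter is required either to be zero or to be at least a given number.
\end{itemize}
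We may assume that the initial configuration of $\Bb$ is live, since otherwise we only have to test whether $\lang(\Aa)$ is empty. In this section runs are regarded as sequences of transitions of $\Bb$.

Let $\Bb^N$ be the following finite B\"uchi automaton. Its states are those elements of $K\times\{0,\ldots,N,\omega\}^k$ which lie above a live configuration. It executes the transitions of $\Bb$, where $\omega$ counts as positive, $\omega\pm1=\omega$, and the value $N+1$ is replaced by $\omega$. The initial and accepting states are inherited from $\Bb$. Unlike a truncation, this is an over-approximation: every accepting run of $\Bb$ is an accepting run of $\Bb^N$.

\begin{lemma}\label{lem:width}
There are $N$ and $W$ such that $\Bb^N$ has at most $W$ runs on every finite word.
\end{lemma}

\begin{proof}
Let $W$ be $p$ times the number of minimal live configurations. Then $\Bb$ has at most $W$ live runs on each finite word. Otherwise $p+1$ of them would end above the same live configuration, and they would extend to $p+1$ accepting runs on one $\omega$-word.

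Consider tuples $(s_0,\ldots,s_W,D)$, where the $s_i$ are configurations of $\Bb$ and $D$ is a set of pairs $i<j$. Call such a tuple \emph{bad} if there are live runs $\rho_0,\ldots,\rho_W$ from $s_0,\ldots,s_W$ on a common finite word, with $\rho_i\neq\rho_j$ for all pairs $i<j$ outside $D$. For each $D$, the bad tuples form an upward closed set. Let $N$ bound all counter values in the minimal bad tuples and in the minimal live configurations. A tuple of states of $\Bb^N$, together with a set $D$, is called bad if it becomes bad when $\omega$ is replaced by $N$. By the choice of $N$, replacing $\omega$ by $N+1$ gives the same notion.

Let $W+1$ copies of $\Bb^N$ make a step on a common letter, and add to $D$ the pairs of copies which use different transitions. We claim that if the new tuple is bad, then so is the old one. Replace $\omega$ by $N+1$ in the old tuple. The same transitions are enabled in $\Bb$, and their result lies above the new tuple with $\omega$ replaced by $N$. So this result is bad. Prefixing the step to the witnessing runs proves the claim.

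Suppose that $\Bb^N$ has $W+1$ distinct runs on one word. Follow them together, starting with $D=\emptyset$. At the end $D$ contains all pairs, so the last tuple is bad, as witnessed by the empty word. By the claim, the initial tuple is bad. Thus $\Bb$ has $W+1$ distinct live runs on one word, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unamb}]
For given $N$ and $W$ the property in Lemma~\ref{lem:width} is decidable, so we can find such a pair by search. Then $\Bb^N$ has at most $W$ runs on each $\omega$-word. An $\omega$-word $x$ lies outside $\lang(\Bb)$ if and only if every accepting run of $\Bb^N$ on $x$ meets a disabled transition when it is executed in $\Bb$.

For $0\leq m\leq W$, let $R_m$ be the set of tuples $(x,\rho_1,\ldots,\rho_m)$ such that $\{\rho_1,\ldots,\rho_m\}$ is the set of all accepting runs of $\Bb^N$ on $x$. By closure under Boolean operations and projection, $R_m$ is effectively regular.

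We construct a Petri net $\Cc_m$ which reads such tuples and checks that $x\in\lang(\Aa)$ and $(x,\rho_1,\ldots,\rho_m)\in R_m$. In parallel, it executes each $\rho_i$ on a private copy of the counters of $\Bb$, up to a guessed transition. Instead of executing that transition, it freezes the copy forever. It also stores in its finite control a set $Z_i$ of counters such that the vector with zeros on $Z_i$ and ones elsewhere is outside the guard. Since guards are upward closed, the transition is disabled if and only if the frozen counters vanish on some such set.

Hence $\lang(\Aa)\not\subseteq\lang(\Bb)$ if and only if some $\Cc_m$ can reach a live configuration in which all $m$ copies are frozen and the $i$-th copy vanishes on $Z_i$, for every $i$. This is decidable by the two facts recalled above.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

The $\omega$-languages of Petri nets are topologically as complex as those of Turing machines~\cite{FS21}. We have shown that this complexity is of no use to a player who must force membership in such an $\omega$-language on a finite graph: if she can do it at all, she can do it for a finite truncation. This gives determinacy in {\bf ZFC}, identifies the complementable $\omega$-languages of Petri nets as the regular ones, and places universality, regularity and synthesis at the first level of the arithmetical hierarchy.

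Several questions remain. We do not know whether the bound $\Delta^0_3$ on the strategies of Player~2 can be lowered. By Remark~\ref{rem:silent}, truncation fails in the presence of $\epsilon$-transitions, but this does not rule out determinacy or the regularity of complementary $\omega$-languages for such nets. We also leave open whether regularity and synthesis are decidable for unambiguous nets, and whether Theorem~\ref{thm:main} has an analogue when Player~1 has imperfect information.

\end{document}
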